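# Simplex ground states for all diffusion exponents, and the sharp order of the uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Seo proved that, for each fixed porous-medium exponent $1<m<\infty$ and small diffusion, a mildly repulsive aggregation–diffusion energy in the strict simplex regime has a unique ground state up to rigid motions. We prove this in the optimal range $d/(d+\alpha)<m\le\infty$, which includes linear diffusion, fast diffusion with condensation, and the hard density constraint. The threshold is uniform in $m$ away from the lower endpoint, and the theorem holds for general kernels with a nondegenerate atomic ground state. We also answer two questions of Lim and Seo: linear diffusion gives Gaussian clusters, and uniqueness does not persist for all diffusion strengths. For large comparable interaction exponents, we determine the uniqueness threshold up to constant factors.

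## 1. Introduction

Let $W$ be a radial kernel on $\mathbb R^d$ growing like $|x|^\alpha$. Put $\omega(x)=1+|x|^\alpha$, and let $\mathcal P_\alpha$ be the set of probability measures $\rho=\rho_{ac}\,dx+\rho_s$ with $\int\omega\,d\rho<\infty$. For $\kappa>0$ and $0<m<\infty$, define
$$
\mathcal W(\rho)=\frac12\iint W(x-y)\,d\rho\,d\rho,\qquad
\mathcal E(\rho)=\mathcal W(\rho)+\frac{\kappa}{m-1}\int\rho_{ac}^m .
$$
For $m=1$ the last term is $\kappa\int\rho\log\rho$. For $m\ge1$ we set $\mathcal E=+\infty$ when $\rho_s\ne0$. For $m<1$ singular parts are allowed, as lower semicontinuity requires.

Put $\theta=\kappa^{1/m}$. The case $m=\infty$, with parameter $\theta>0$, is the minimization of $\mathcal W$ subject to $\rho\le1/\theta$. A *ground state* is a global minimizer in $\mathcal P_\alpha$. Rigid motions include reflections.

The main example is
$$
W_{\alpha,\beta}(x)=w(|x|),\qquad w(s)=s^\alpha/\alpha-s^\beta/\beta,\qquad \alpha>\beta\ge2 .
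$$
Let $\rho_\Delta$ be the uniform measure on the vertices $x_0,\dots,x_d$ of a centered regular unit simplex, and put $e_{ij}=x_i-x_j$.

### Previous results

Building on [LM], Davies, Lim and McCann [DLM, Theorems 1.2 and 1.5] found a threshold $\alpha_\Delta(\beta)$ with the following property. In the *strict simplex regime* $\mathcal S=\{\beta\ge2,\ \alpha>\alpha_\Delta(\beta)\}$, the minimizers of $\mathcal W$ are exactly the rigid images of $\rho_\Delta$, and $W*\rho_\Delta$ is minimal exactly at the vertices. The set $\mathcal S$ contains all $\alpha>\beta\ge4$. Also $\alpha_\Delta(2)=4$ for $d\ge2$, and $\alpha_\Delta(2)=3$ for $d=1$.

The best uniqueness result with diffusion is due to Lim and Seo [LS, Theorem 1.1]. For $(\alpha,\beta)\in\mathcal S$, fixed $1<m<\infty$, and $\kappa$ below an unquantified threshold depending on $d,m,\alpha,\beta$, the ground state is unique up to rigid motions. It consists of $d+1$ small clusters and has the symmetries of the simplex. They ask whether uniqueness persists for all $\kappa>0$, and whether linear diffusion gives Gaussian clusters [LS, §5].

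For $m=\infty$, small $\theta$, and a range of simplex exponents, Carazzato, Pratelli and Topaloglu [CPT] showed that ground states are uniform on sets with $d+1$ convex components. Their theorem does not give uniqueness.

### New results

We call a radial kernel $W\in C^2(\mathbb R^d)$ *admissible* if the following conditions hold for some $\alpha\ge1$ and $c,C>0$.

- **(H1)** $W\ge c\,\omega-C$ and $|W|+|\nabla W|+|D^2W|\le C\omega$.
- **(H2)** The minimizers of $\mathcal W$ are the rigid images of a finitely supported measure $\rho_*=\sum_iM_i\delta_{x_i}$, with $M_i>0$. The potential $V=W*\rho_*$ is minimal exactly at the $x_i$, and $H_i=D^2V(x_i)$ is positive definite.
- **(H3)** At $\rho_*$, the Hessian of $(M,x)\mapsto\frac12\sum M_iM_jW(x_i-x_j)$ on $\{\sum M_i=1\}$ has kernel $\{0\}\times\mathcal R$. Here $\mathcal R=\{(Sx_i+a)_i:S^T=-S,\ a\in\mathbb R^d\}$ is the space of infinitesimal rigid motions.

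We check in Section 2 that $W_{\alpha,\beta}$ is admissible for every $(\alpha,\beta)\in\mathcal S$. Put $m_c=d/(d+\alpha)$.

**Theorem A (all diffusion exponents).** *Let $W$ be admissible and $m_0>m_c$. There is $\theta_0=\theta_0(W,m_0)>0$ such that, for all $m\in[m_0,\infty]$ and $0<\theta<\theta_0$, a ground state exists and is unique up to rigid motions. It has a representative $\rho_\theta$ that is invariant under every rigid motion preserving $\rho_*$, and $\rho_\theta\to\rho_*$ narrowly as $\theta\to0$. For the simplex, each Voronoi cell of the vertices has mass exactly $1/(d+1)$.*

*The range is optimal: if $m\le m_c$, then $\inf\mathcal E=-\infty$ for every $\kappa>0$.*

**Theorem B (failure of uniqueness, and the order of the threshold).** *Let $W=W_{\alpha,\beta}$. Suppose that $d\ge2$ and $1<m<\infty$, or that $d=1$ and $1<m<2$. Put*
$$
\bar\kappa=\Big(\frac1\beta-\frac1\alpha\Big)\beta^{-d(m-1)} .
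$$

*(a) There are $\beta_0,C$, depending only on $d,m$, such that for all $\alpha>\beta\ge\beta_0$ there is $\kappa\in(0,C\bar\kappa]$ at which two ground states have different values of $\int\rho^m$.*

*(b) For each $\Gamma>1$ there are $\beta_1,c>0$, depending only on $d,m,\Gamma$, such that the ground state is unique up to rigid motions whenever $\beta_1\le\beta<\alpha\le\Gamma\beta$ and $0<\kappa\le c\bar\kappa$.*

Thus a first-order phase transition occurs inside the strict simplex regime. For large $\beta$ and bounded $\alpha/\beta$, the optimal threshold for uniqueness is comparable to $\bar\kappa$.

Theorem A comes from a result that needs neither a power-law diffusion nor minimality. Let $F:\mathbb R\to[0,\infty]$ be nonincreasing, and put $t_F=\inf\{t:F(t)<\infty\}$, possibly $-\infty$. Call $\rho\in\mathcal P_\alpha$ an *$F$-equilibrium* if, for some $\ell\in\mathbb R$, the function $u=W*\rho-\ell$ satisfies
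$$
u\ge t_F,\qquad F(u+)\le\rho_{ac}\le F(u-)\ \text{ a.e.},\qquad \rho_s(\{u\ne t_F\})=0. \tag{1}
$$
Fix $q>1+d/\alpha$. Call $F$ *$\varepsilon$-steep* if $F(0)\ge1/\varepsilon$, $F$ is Lipschitz on $[\varepsilon,\infty)$, and
$$
F(t)+(1+t)|F'(t)|\le\varepsilon(1+t)^{-q}\qquad\text{for a.e. }t\ge\varepsilon. \tag{2}
$$
Below $\varepsilon$, the function $F$ may jump or be infinite.

**Theorem C (general diffusion laws).** *Let $W$ be admissible. There is $\varepsilon_0=\varepsilon_0(W,q)>0$ such that every $\varepsilon_0$-steep $F$ has, up to rigid motions, at most one equilibrium with $\mathcal W(\rho)\le\min\mathcal W+\varepsilon_0$. Such an equilibrium has a rigid image invariant under all symmetries of $\rho_*$.*

To describe the clusters, put
$$
f_m(t)=\Big[\frac{1-m}{m}\,t\Big]_+^{1/(m-1)},\qquad f_1(t)=e^{-t},\qquad f_\infty(t)=\mathbf 1_{\{t<0\}} .
$$
Negative powers of $0$ are read as $+\infty$.

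**Theorem D (shapes).** *Let $W$ be admissible, fix $m>m_c$, and let $\theta\to0$. Let $Z_i\to x_i$ be the local minimum point of $W*\rho_\theta$ near $x_i$.*

*(a) Suppose $m>1-2/d$. Put $r=\kappa^{1/(d(m-1)+2)}$, or $r=\theta^{1/d}$ if $m=\infty$. Then $\rho_\theta$ is absolutely continuous and*
$$
\Big\|\rho_\theta-\sum_i r^{-d}f_m\Big(\lambda_i+\frac{(x-Z_i)\cdot H_i(x-Z_i)}{2r^2}\Big)\Big\|_{L^1}\to0,
$$
*where $\lambda_i$ gives the $i$-th term mass $M_i$. If $m>1$, the support lies within $O(r)$ of the $Z_i$. For $W_{\alpha,\beta}$ with $(\alpha,\beta)\in\mathcal S$ and $m\ge1$, one may replace $Z_i$ by $x_i$. In particular, for $m=1$ the clusters are asymptotically Gaussian with covariance $\kappa H_i^{-1}$.*

*(b) Suppose $m<1-2/d$. Then $\rho_\theta$ consists of an atom at each $Z_i$ and an absolutely continuous part of mass $O(\kappa^{1/(1-m)})$.*

We do not treat the critical curve $\alpha=\alpha_\Delta(\beta)$, and the constants above are not computed.

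### Method and credits

The proof in [LS] uses bounded, compactly supported rescaled profiles and an integral bound on inverse diffusion weights. We replace these by Lemma 1, whose constants do not depend on the diffusion law.

We take from [LS] the idea of fixing the orientation by a best rigid fit and deducing symmetry from uniqueness. Comparing two concentrated solutions through a finite-dimensional limit is familiar from elliptic multi-bump problems; see [CLL]. For purely attractive kernels, the exponent $m_c$ appears in [CDDFH] and condensation in [CDFL]. Discontinuous transitions on the torus, including ones caused by narrow kernels, are studied in [CGPS, CG]. Our proof of Theorem B uses Turán's theorem and the classical device of summing degrees over a clique.

Throughout, $B_r$ is the open ball of radius $r$ about $0$, and $|\mu|$ is the mass of a nonnegative measure.

## 2. Comparing concentrated states

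**Lemma 1.** *Let $u,v\in C^2(B_r)$ satisfy $\sigma I\le D^2u,D^2v\le\Lambda I$ with $\sigma>0$, and $\nabla u(0)=\nabla v(0)=0$. Let $F:\mathbb R\to[0,\infty]$ be nonincreasing. Suppose that*
$$
\mu=F(u)\mathbf 1_{B_r}dy+a\delta_0,\qquad \nu=F(v)\mathbf 1_{B_r}dy+\tilde a\delta_0
$$
*are finite nonnegative measures concentrated on $B_\delta$, where $2\delta\le r$. Assume that $a=0$ if $u(0)>v(0)$, and that $\tilde a=0$ if $v(0)>u(0)$. Put*
$$
b=|\mu|-|\nu|,\qquad M=\min(|\mu|,|\nu|),\qquad \eta=\sup_{B_\delta}|\nabla u-\nabla v| ,
$$
*and assume $|b|<M$. Then*
$$
\int|y|\,d|\mu-\nu|\le\delta|b|+\frac{4d}{\sigma}(|\mu|+|\nu|)\,\eta, \tag{3}
$$
$$
|u(0)-v(0)|\le\delta\eta+2\Lambda\delta^2|b|/M. \tag{4}
$$

*Proof.* By symmetry, assume $c=v(0)-u(0)\ge0$. Then $|v-u-c|\le\eta|y|$ on $B_\delta$. Replacing $\eta$ by a slightly larger number and passing to the limit, we may assume $\eta>0$. Let $f=F(u)\mathbf 1_{B_r}$ and $g=F(v)\mathbf 1_{B_r}$. Both are nonincreasing along rays from $0$. Put $R=c/\eta$, $k=2\eta/\sigma$ and $\hat y=y/|y|$.

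Let $R<|y|<\delta$. Then $|u(y)-v(y)|\le2\eta|y|$. If $y+k\hat y\in B_r$, convexity gives
$$
u(y+k\hat y)\ge u(y)+k\sigma|y|\ge v(y).
$$
Hence $g(y)\ge f(y+k\hat y)$, which is trivial when $y+k\hat y\notin B_r$. So $(f-g)_+(y)\le f(y)-f(y+k\hat y)$, and the right side is nonnegative for all $y$. In polar coordinates,
$$
\int_{|y|>R}|y|(f-g)_+\le\int_{S^{d-1}}\!\int_0^\infty\big(s^d-(s-k)_+^d\big)f(s\xi)\,ds\,d\xi\le dk|\mu| .
$$
The same argument applies with $f$ and $g$ exchanged. Therefore
$$
I:=\int_{|y|\ge R}|y|\,d|\mu-\nu|\le dk(|\mu|+|\nu|).
$$

If $c=0$, this proves (3). If $c>0$, then $\tilde a=0$ and $v\ge u$ on $B_R\cap B_\delta$. Thus $\mu-\nu$ is nonnegative on $B_R$, and its mass there is at most $|b|+I/R$. The contribution of $B_R$ to (3) is at most $\min(R,\delta)(|b|+I/R)\le\delta|b|+I$. This proves (3).

For (4), suppose $c>\delta\eta$, and put $t=\min\{1,(c-\delta\eta)/(2\Lambda\delta^2)\}$. For $|y|<\delta$,
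$$
u((1+t)y)\le u(y)+2\Lambda\delta^2t\le v(y).
$$
Hence $f((1+t)y)\ge g(y)$. Since $\tilde a=0$, integration gives $|\mu|\ge(1+t)^d|\nu|$. Thus $t\le|b|/M<1$, which gives (4). ∎

### Several wells

Fix finitely many points $x_i$, masses $M_i>0$ and kernels $K_{ij}\in C^2(\bar B_2)$. Put $V_i=\sum_jM_jK_{ij}$ and $H_i=D^2V_i(0)$. For scalars $b_i,\lambda$ and vectors $h_i$, define
$$
\varphi_i=\sum_j\big(b_jK_{ij}-M_j\,h_j\cdot\nabla K_{ij}\big),
$$
$$
L(b,h,\lambda)=\Big(\sum_ib_i,\ \big(\varphi_i(0)-\lambda\big)_i,\ \big(\nabla\varphi_i(0)+H_ih_i\big)_i\Big).
$$
Call these data *nondegenerate* if $\nabla V_i(0)=0$, $H_i>0$, and
$$
L(b,h,\lambda)=0\quad\Longrightarrow\quad b=0,\ h\in\mathcal R. \tag{5}
$$
Then $L$ is injective on $\{h\perp\mathcal R\}$.

Under (H2), take $K_{ij}(y)=W(x_i-x_j+y)$. The equation $L=0$ is then the linearization, in masses, positions and multiplier, of the critical point equations
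$$
\sum_iM_i=1,\qquad\sum_jM_jW(x_i-x_j)=\ell,\qquad\sum_jM_j\nabla W(x_i-x_j)=0 .
$$
So (5) is equivalent to (H3).

Now fix nondegenerate data and $r_0\in(0,1)$ with $D^2V_i>0$ on $\bar B_{r_0}$. Let $K^n_{ij}\to K_{ij}$ in $C^2(\bar B_2)$, and let $F_n:\mathbb R\to[0,\infty]$ be arbitrary nonincreasing functions. A *cluster system* consists of the following objects, whose dependence on $n$ we suppress:

- nonnegative measures $\rho_i$ with $|\rho_i|\to M_i$ and supports shrinking to $\{0\}$;
- functions $\psi_i\to0$ in $C^2(\bar B_1)$;
- a real number $\ell$.

Put
$$
u_i=\sum_jK^n_{ij}*\rho_j+\psi_i-\ell .
$$
Then $u_i+\ell\to V_i$ in $C^2(\bar B_1)$. For large $n$, $u_i$ is therefore uniformly convex on $B_{r_0}$ and has a unique critical point $z_i\to0$ there. As part of the definition, we require
$$
\rho_i=F_n(u_i)\mathbf 1_{B_{r_0}}dy+a_i\delta_{z_i},\qquad a_i\ge0,\qquad (z_i)_i\perp\mathcal R .
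$$

**Proposition 2.** *Consider two cluster systems with the same $K^n_{ij}$ and $F_n$, the second marked by tildes. Assume that $a_i=0$ if $u_i(z_i)>\tilde u_i(\tilde z_i)$, and that $\tilde a_i=0$ if the reverse strict inequality holds. Put*
$$
E=\sum_i\|\psi_i-\tilde\psi_i\|_{C^1(\bar B_1)}+\Big|\sum_i(|\rho_i|-|\tilde\rho_i|)\Big| .
$$
*Then, for large $n$ and all $\zeta\in C^1(\bar B_1)$,*
$$
|\ell-\tilde\ell|\le CE,\qquad\Big|\int\zeta\,d(\rho_i-\tilde\rho_i)\Big|\le CE\,\|\zeta\|_{C^1},
$$
*with $C$ independent of $n$.*

*Proof.* Let $\mu_i$ and $\tilde\mu_i$ be the translates of $\rho_i$ and $\tilde\rho_i$ by $-z_i$ and $-\tilde z_i$. Choose $\delta=\delta_n\to0$ so that $B_\delta$ contains their supports and all $z_i,\tilde z_i$. Set
$$
b_i=|\rho_i|-|\tilde\rho_i|,\quad h_i=z_i-\tilde z_i,\quad\lambda=\ell-\tilde\ell,\quad p_i=\int y\,d(\mu_i-\tilde\mu_i),
$$
$$
P=\sum_i\int|y|\,d|\mu_i-\tilde\mu_i|,\qquad N=|b|+|h|+P .
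$$
We write $\approx$ for equality up to an error $o(1)N+O(E)$.

For any $\zeta$,
$$
\int\zeta\,d(\rho_j-\tilde\rho_j)=\int\zeta(z_j+y)\,d(\mu_j-\tilde\mu_j)+\int\big(\zeta(z_j+y)-\zeta(\tilde z_j+y)\big)d\tilde\mu_j .
$$
Taylor's formula turns this into
$$
\int\zeta\,d(\rho_j-\tilde\rho_j)=b_j\zeta(z_j)+\nabla\zeta(0)\cdot\big(p_j+|\tilde\rho_j|h_j\big)+O\big(N\operatorname{osc}_{B_{2\delta}}\nabla\zeta\big). \tag{6}
$$
Apply (6) to $K^n_{ij}(x-\cdot)$ and to its first derivatives. The functions $D^2K^n_{ij}$ converge uniformly, so they are equicontinuous. We obtain
$$
u_i-\tilde u_i\approx\chi_i-\lambda\ \text{ in }C^1(\bar B_1),\qquad\chi_i=\varphi_i-\sum_jp_j\cdot\nabla K_{ij}. \tag{7}
$$

The function $\chi_i$ is a combination of fixed $C^1$ functions with coefficients $O(N)$. Also $D^2\tilde u_i\to H_i$ uniformly on $B_{2\delta}$. Thus, uniformly for $|y|<\delta$,
$$
\nabla u_i(z_i+y)-\nabla\tilde u_i(\tilde z_i+y)\approx\nabla\chi_i(0)+H_ih_i .
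$$
The right side does not depend on $y$, and the left side vanishes at $y=0$. Hence both sides are $\approx0$.

Apply Lemma 1 to $u_i(z_i+\cdot)$ and $\tilde u_i(\tilde z_i+\cdot)$ on $B_{r_0/2}$. We have just shown that $\eta\approx0$. Since $\delta\to0$, we get
$$
P\approx0,\qquad u_i(z_i)-\tilde u_i(\tilde z_i)\approx0 .
$$
As $|p_j|\le P$, we may replace $\chi_i$ by $\varphi_i$. In particular, $\nabla\varphi_i(0)+H_ih_i\approx0$.

Next, $\tilde u_i(z_i)-\tilde u_i(\tilde z_i)=O(|h_i|^2)\approx0$. Evaluating (7) at $z_i$ therefore gives $\varphi_i(0)-\lambda\approx0$. Finally, $|\sum b_i|\le E$.

Altogether $L(b,h,\lambda)\approx0$. Since $h\perp\mathcal R$, injectivity gives $|b|+|h|+|\lambda|\approx0$. Hence $N+|\lambda|\le o(1)N+CE$, so $N+|\lambda|\le CE$ for large $n$. Formula (6) finishes the proof. ∎

**Lemma 3.** *Let the $x_i$ be the simplex vertices and $M_i=1/(d+1)$. Suppose that $K_{ii}(0)=0$ and that all $\nabla K_{ij}(0)$ vanish. Suppose also that $K_{ij}(0)=-c_1$ and $D^2K_{ij}(0)=c_2\,e_{ij}\otimes e_{ij}$ for $i\ne j$, with $c_1,c_2>0$. Then (5) holds.*

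*Proof.* If $L=0$, then $\lambda=\varphi_i(0)=c_1b_i$ for all $i$. Since $\sum b_i=0$, we get $b=0$. The remaining equations are $\sum_j\big(e_{ij}\cdot(h_i-h_j)\big)e_{ij}=0$. Taking the product with $h_i$ and summing gives $\sum_{i<j}\big(e_{ij}\cdot(h_i-h_j)\big)^2=0$.

By affine independence, $h_i=Sx_i+a$ for some matrix $S$ and vector $a$. Then $e_{ij}\cdot Se_{ij}=0$ for all $i,j$. Polarization in the basis $e_{10},\dots,e_{d0}$ shows that $S$ is skew-symmetric. ∎

For $W_{\alpha,\beta}$ with $(\alpha,\beta)\in\mathcal S$, condition (H1) is clear and Lemma 3 gives (H3). As in [LS],
$$
\sum_je_{ij}\otimes e_{ij}=\tfrac12I+(d+1)x_i\otimes x_i,\qquad (d+1)H_i=(\alpha-\beta)\sum_je_{ij}\otimes e_{ij}-\mathbf 1_{\{\beta=2\}}I .
$$
By the stated values of $\alpha_\Delta(2)$, $H_i$ is positive definite. The rest of (H2) is the quoted result of [DLM].

## 3. Proof of Theorem C

We argue along sequences. Let $\varepsilon=\varepsilon_n\to0$, let $F=F_n$ be $\varepsilon$-steep, and let $\rho=\rho_n$ be $F$-equilibria with $\mathcal W(\rho)\to\min\mathcal W$. Write $\Phi=W*\rho$.

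**Step 1: compactness.** Center $\rho$. Jensen's inequality and (H1) give
$$
\Phi\ge c\,\omega-C. \tag{8}
$$
So $\int\omega\,d\rho$ is bounded. By lower semicontinuity, a subsequence converges narrowly to a minimizer of $\mathcal W$.

Let $B_R$ contain the support of this limit. The integrals of $W+C\ge0$ against $\rho\otimes\rho$ over $B_R\times B_R$ and over the whole space have the same limit. Hence
$$
c\int_{B_R^c}\omega\,d\rho\le\int_{B_R^c}(\Phi+C)\,d\rho\to0 .
$$
After a fixed rigid motion, $\omega\rho\to\omega\rho_*$ narrowly. By (H1), $\Phi\to V$ in $C^2_{loc}$, and (8) persists with new constants.

**Step 2: normalization.** Near $x_i$, the potential $\Phi$ has a unique critical point $Z_i\to x_i$. Choose a rigid motion $T$ minimizing $\sum|TZ_i-x_i|^2$. Then $Tx_i\to x_i$, so $T_\#\rho$ still converges to $\rho_*$ as in Step 1.

The first variation gives $\sum(TZ_i-x_i)\cdot(S\,TZ_i+a)=0$ for all skew-symmetric $S$ and all $a$. Since $v\cdot Sv=0$, replacing $\rho$ by $T_\#\rho$ yields
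$$
(Z_i-x_i)_i\perp\mathcal R .
$$
Call such a sequence *normalized*. Symmetries of $\rho_*$ map normalized sequences to normalized sequences. Both assertions of Theorem C therefore follow, by contradiction, once we show that any two normalized sequences $\rho,\tilde\rho$ of $F$-equilibria agree for large $n$.

**Step 3: core and tail.** On $\{u<0\}$ we have $\rho_{ac}\ge1/\varepsilon$, so this set has volume at most $\varepsilon$. Hence $\limsup\ell\le\min V$. By (8) and (H2), the set $\{u\le\varepsilon\}$ lies within distance $o(1)$ of $\{x_i\}$, and
$$
1+\max(u,\varepsilon)\ge c\,\omega. \tag{9}
$$
Define
$$
\tau=F(\max(u,\varepsilon)),\qquad F_0(t)=F(t)-F(\max(t,\varepsilon)).
$$
The function $F_0$ is nonnegative and nonincreasing. By (2) and (9), $\tau\le C\varepsilon\omega^{-q}$. Since $\int\omega^{1-q}<\infty$, we have $\int\omega\tau\to0$.

The core $\rho-\tau$ is concentrated on $\{u\le\varepsilon\}$. Near each $x_i$ the function $u$ is strictly convex, so its level sets there are Lebesgue null. As $F$ has only countably many jumps, the core has density $F_0(u)$.

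By (1), the singular part is carried by minimum points of $u$. It thus consists of atoms $a_i\delta_{Z_i}$, and $a_i>0$ implies $u(Z_i)=t_F\le\tilde u(\tilde Z_i)$. The same holds with $\rho$ and $\tilde\rho$ exchanged.

**Step 4: comparison.** Let $\rho_i$ be the part of the core near $x_i$, translated by $-x_i$. For small fixed $r_0$, these measures form a cluster system with law $F_0$ and
$$
K^n_{ij}=W(x_i-x_j+\cdot),\qquad\psi_i=(W*\tau)(x_i+\cdot).
$$
So Proposition 2 applies to the cores of $\rho$ and $\tilde\rho$.

Put $X=\int\omega|\tau-\tilde\tau|<\infty$. Both $\rho$ and $\tilde\rho$ have mass one, so $E\le CX$. Proposition 2, (H1) and the inequality $\omega(x-y)\le C\omega(x)\omega(y)$ give
$$
|u-\tilde u|\le CX\omega\qquad\text{on }\mathbb R^d .
$$
By (2) and (9), $|\tau-\tilde\tau|\le C\varepsilon\,\omega^{-q-1}|u-\tilde u|$. Therefore
$$
X\le C\varepsilon X\int\omega^{1-q}.
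$$
For large $n$ this forces $X=0$. Then $E=0$, and the cores agree by Proposition 2. Thus $\rho=\tilde\rho$. ∎

## 4. Proof of Theorem A

We may assume $m_0<1$. Put $q=1/(1-m_0)$. The condition $m_0>m_c$ says exactly that $q>1+d/\alpha$.

Let $U_m(s)=(s^m-s)/(m-1)$ and $U_1(s)=s\log s$. Let $U_\infty$ be $0$ on $[0,1]$ and $+\infty$ beyond. Up to an additive constant, $\mathcal E=\mathcal W+\mathcal U$, where
$$
\mathcal U(\rho)=\int U_m(\theta\rho_{ac})+\theta\,U_m'(\infty)\,|\rho_s| .
$$
Here $U_m'(\infty)$ is $1/(1-m)$ for $m<1$ and $+\infty$ otherwise.

**Existence.** The value $U_m(s)$ is nondecreasing in $m$, so $U_m(s)\ge-qs^{m_0}$. For every Borel set $\Omega$, Hölder's inequality gives
$$
\int_\Omega U_m(\theta\rho_{ac})\ge-q\,\theta^{m_0}\Big(\int\omega\,d\rho\Big)^{m_0}\Big(\int_\Omega\omega^{1-q}\Big)^{1-m_0}. \tag{10}
$$
By (8) and (10), centered minimizing sequences have bounded $\alpha$-moments.

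On each ball, the convex functional $\mathcal U$ is weakly lower semicontinuous [AFP, Theorem 2.34]. By (10), its negative part outside large balls is uniformly small along such sequences. Since $\mathcal W$ is also lower semicontinuous, a ground state exists for every $\theta>0$.

**Ground states have low interaction energy.** Let $\nu$ be a compactly supported mollification of $\rho_*$. If $\theta\|\nu\|_\infty\le1$, then $\mathcal U(\nu)\le0$ for all $m$. A centered ground state therefore satisfies
$$
\mathcal W(\rho)\le\mathcal W(\nu)+C\theta^{m_0}\Big(\int\omega\,d\rho\Big)^{m_0}.
$$
With (8), this bounds the moment uniformly. Hence $\mathcal W(\rho)\to\min\mathcal W$ as $\theta\to0$, uniformly over $m\in[m_0,\infty]$ and over ground states.

**Ground states are equilibria.** Let
$$
F(t)=\theta^{-1}\Big[1-\frac{m-1}{m\theta}\,t\Big]_+^{1/(m-1)} . \tag{11}
$$
This means $\theta^{-1}e^{-t/\theta}$ for $m=1$, and $\theta^{-1}\mathbf 1_{\{t<\theta\}}$ for $m=\infty$. We have $t_F=-m\theta/(1-m)$ for $m<1$, and $t_F=-\infty$ otherwise. For $t>t_F$, the minimizers of $s\mapsto U_m(\theta s)+(t-\theta)s$ on $[0,\infty)$ form the interval $[F(t+),F(t-)]$.

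Let $\rho$ be a ground state and $\Phi=W*\rho$. Compare $\rho$ with $(1-s)\rho+s\nu$, use convexity of $\mathcal U$, and let $s\downarrow0$. This shows that $\rho$ minimizes $\nu\mapsto\int\Phi\,d\nu+\mathcal U(\nu)$ on $\mathcal P_\alpha$. For any $\ell$ and $u=\Phi-\ell$, that functional differs by a constant from
$$
\int\big[U_m(\theta\nu_{ac})+(u-\theta)\nu_{ac}\big]dx+\int(u-t_F)\,d\nu_s . \tag{12}
$$

We can choose $\ell$ so that some $\nu\in\mathcal P_\alpha$ satisfies the conditions (1) with this $u$:

- Let $m<\infty$. The integral $\int F(\Phi-\ell)$ is continuous and nondecreasing for $\ell<\min\Phi-t_F$, and it tends to $0$ as $\ell\to-\infty$. If it reaches $1$, take $\nu=F(u)$. Otherwise $m<1$; take $\ell=\min\Phi-t_F$ and put the missing mass at a minimum point of $\Phi$. The $\alpha$-moment is finite by (8) and $m>m_c$.
- Let $m=\infty$. Choose $\ell$ with $|\{u<\theta\}|\le\theta\le|\{u\le\theta\}|$.

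This $\nu$ minimizes the first integrand in (12) pointwise, and it makes the second, nonnegative, term vanish. The minimizer $\rho$ must do the same. So $\rho$ is an $F$-equilibrium.

**Uniform steepness.** We have $F(0)=1/\theta$. If $m\ge2$, then $F=0$ on $[2\theta,\infty)$.

Let $m_0\le m<2$. Then $F$ is convex on $(0,\infty)$. Moreover, $[1-as]_+^{1/a}$ is nonincreasing in both $a$ and $s\ge0$. Hence, for $t>0$,
$$
F(t)\le\theta^{-1}\Big(1+\frac{t}{2q\theta}\Big)^{-q}\le C\theta^{q-1}t^{-q},\qquad|F'(t)|\le\frac{2F(t/2)}t .
$$
Thus $F$ is $\varepsilon_0$-steep for small $\theta$, uniformly in $m\in[m_0,\infty]$.

**Conclusion.** Theorem C gives uniqueness. Its proof shows that the normalized representatives are symmetric and converge to $\rho_*$. The symmetries of the simplex permute the Voronoi cells transitively, and the cell boundaries carry no mass. So the cell masses are equal.

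Finally, let $m\le m_c$. The density proportional to $(2+|x|)^{-d-\alpha}\big(\log(2+|x|)\big)^{-1/m}$ lies in $\mathcal P_\alpha$ and has $\int\rho^m=\infty$. Its energy is $-\infty$. ∎

## 5. Proof of Theorem D

Write $\rho=\rho_\theta$. On balls of a fixed small radius $r_0$ about the $Z_i$, we have $\sigma I\le D^2\Phi\le\Lambda I$. Their masses tend to $M_i$. Outside these balls, both $u$ and $\Phi-\min\Phi$ are at least $c\,\omega$.

**(a)** Put $Q(y)=r^{-2}\big(\Phi(Z_i+ry)-\Phi(Z_i)\big)$. For $|y|<r_0/r$,
$$
\tfrac\sigma2|y|^2\le Q(y)\le\tfrac\Lambda2|y|^2,
$$
and $Q\to\frac12y\cdot H_iy$ locally uniformly. By (11) and the choice of $r$, there is a constant $\lambda=\lambda_{i,\theta}$ such that
$$
r^d\rho_{ac}(Z_i+ry)=f_m(\lambda+Q(y))\qquad\text{for a.e. }|y|<r_0/r.
$$
If $m<1$, then $\lambda\ge0$, and an atom at $Z_i$ requires $\lambda=0$. But $|y|^{-2/(1-m)}$ is not integrable at $0$. So $\lambda>0$ and there is no atom.

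The quadratic bounds on $Q$ and the convergence of the mass confine $\lambda$ to a compact subset of $\mathbb R$, or of $(0,\infty)$ if $m<1$. For such $\lambda$, the function $f_m(\lambda+\sigma|y|^2/2)$ is integrable, because $m>1-2/d$. Dominated convergence gives $L^1$ convergence along every subsequence on which $\lambda$ converges. The limit has mass $M_i$, which forces $\lambda\to\lambda_i$. This proves the $L^1$ statement. For $m>1$, the support bound follows from the lower bounds on $Q$ and $u$.

Now let $W=W_{\alpha,\beta}$ and $m\ge1$. By symmetry, $Z_i=(1+s)x_i$ with a common $s\to0$. The integral of $\omega\rho$ outside the balls is zero for $m>1$ and exponentially small for $m=1$. So each ball has mass $1/(d+1)+o(r)$.

The limiting profile is even. By dominated convergence, the first moment of $\rho$ on each ball about its center is therefore $o(r)$, and the second moment is $O(r^2)$. Expanding $\nabla\Phi(Z_i)=0$ gives
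$$
o(r)=\frac1{d+1}\sum_j\nabla W(Z_i-Z_j)=w'(1+s)\,x_i .
$$
Since $w'(1)=0<w''(1)$, we get $s=o(r)$.

**(b)** By (11) and $u\ge t_F$,
$$
\rho_{ac}\le C\kappa^{1/(1-m)}(\Phi-\min\Phi)^{-1/(1-m)} .
$$
Near $Z_i$ we have $\Phi-\min\Phi\ge\frac\sigma2|x-Z_i|^2$. Since $2/(1-m)<d<\alpha/(1-m)$, it follows that $\int\rho_{ac}=O(\kappa^{1/(1-m)})$. By Step 3 of Section 3, the remaining mass consists of atoms at the $Z_i$. Their masses tend to $M_i>0$. ∎

## 6. Proof of Theorem B

### Rescaling

Assume $\beta\ge4$. Put $c_W=1/\beta-1/\alpha$, $\gamma=\alpha/\beta-1$ and $G=-W/c_W$. Then $G(0)=0$, and for $x\neq0$,
$$
G(x)=-g_\gamma(\beta\log|x|),\qquad g_\gamma(s)=e^s\Big(\frac{e^{\gamma s}-1}{\gamma}-1\Big)\ge g_0(s):=e^s(s-1).
$$
The following facts are immediate and hold uniformly in $\alpha>\beta$.

- $G\le1$ everywhere, and $G(x)\ge|x|^\beta$ for $|x|\le1$.
- If $G(x)\ge\delta>0$, then $\big||x|-1\big|\le C_\delta/\beta$.
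- As $\beta\to\infty$, $G(x)\to1$ implies $|x|=1+o(1/\beta)$. Also $G\to-\infty$ uniformly on $\{|x|\ge1+\delta\}$.

Write $\kappa=t\bar\kappa$ and
$$
\mathcal D(\rho)=\iint G(x-y)\,d\rho\,d\rho,\qquad\mathcal A(\rho)=\frac{\beta^{-d(m-1)}}{m-1}\int\rho^m .
$$
Ground states maximize $\mathcal D-2t\mathcal A$. The maximum $J(t)$ is convex and nonincreasing in $t$. By [DLM], $\mathcal D\le d/(d+1)$.

By (11), for a ground state the function $\frac{\kappa m}{m-1}\rho^{m-1}+W*\rho$ is constant on $\{\rho>0\}$. Integrating against $\rho$ identifies the constant and gives
$$
G*\rho\ge\mathcal D-mt\mathcal A\qquad\text{on }\operatorname{supp}\rho. \tag{13}
$$

We need two competitors. Fix $0<s\le1/8$.

First, take the uniform measure on balls of radius $s/\beta$ about the vertices of a regular simplex with edge $1-2s/\beta$. All distances are at most $1$, and distances between different balls are at least $1-4s/\beta$. Bernoulli's inequality gives
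$$
J(t)\ge\frac d{d+1}-4s-Ct\,s^{-d(m-1)}. \tag{14}
$$

Second, take $d$ points of $\mathbb R^{d-1}$ at mutual distance $1-3s/\beta$. Over the ball of radius $s/\beta$ about each point, erect a cylinder with last coordinate in $[0,\sqrt{s/\beta}]$. For $d=1$ this is a single interval. All distances are at most $1$, because $(1-s/\beta)^2+s/\beta\le1$. Distances between different cylinders are at least $1-5s/\beta$. The total volume is a constant times $(s/\beta)^{d-1/2}$. The uniform measure on these cylinders gives
$$
J(t)\ge1-\frac1d-5s-C_s\,t\,\beta^{-(m-1)/2}. \tag{15}
$$

We use Turán's theorem in the following form; compare [MS]. For $\delta>0$, put $\pi(\delta)=(\rho\otimes\rho)\{G(x-y)>\delta\}$.

**(T)** *If $\pi(\delta)>1-1/k$, then $\operatorname{supp}\rho$ contains points $p_0,\dots,p_k$ with $G(p_i-p_j)>\delta$ for all $i\ne j$.*

Indeed, suppose there are no such points. Sample $n$ points independently from $\rho$, and join two when $G>\delta$. By Turán's theorem, this graph has at most $(1-1/k)n^2/2$ edges. Its expected number of edges is $\binom n2\pi(\delta)$. Letting $n\to\infty$ gives $\pi(\delta)\le1-1/k$.

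### A gap for the internal energy

**Lemma 4.** *There is a function $a:(0,1)\to(0,\infty)$, depending only on $d,m$, such that $a(\delta)/\delta\to\infty$ as $\delta\to0$ and the following holds. For all $\alpha>\beta\ge\beta(d,\delta)$, every ground state with*
$$
\mathcal D\ge1-\frac1d+\delta,\qquad mt\mathcal A\le\frac1{4(d+1)}
$$
*satisfies $\mathcal A\ge a(\delta)$.*

*Proof.* Let $d\ge2$. We show that $a$ can be taken constant. Since $\mathcal D\le\pi(\delta/2)+\delta/2$, (T) gives $p_0,\dots,p_d\in\operatorname{supp}\rho$ with mutual distances $1+O_\delta(1/\beta)$. Put
$$
\Sigma(y)=\sum_{i=0}^dG(y-p_i)\le d+1 .
$$
By (13),
$$
\int\Sigma\,d\rho\ge(d+1)\Big(1-\frac1d\Big)-\frac14\ge d-\frac34 .
$$
Hence $Y=\{\Sigma\ge d-7/8\}$ satisfies $\rho(Y)\ge1/16$.

For $y\in Y$, the two smallest terms of $\Sigma(y)$ sum to at least $1/8$. So at least $d$ terms are at least $1/16$. Therefore $Y$ is covered by the $d+1$ sets
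$$
Y_k=\big\{y:\big||y-p_i|-1\big|\le C/\beta\ \text{ for all }i\ne k\big\},
$$
where $C$ is independent of $\delta$.

For large $\beta$, the map $y\mapsto(|y-p_i|^2)_{i\ne k}$ is at most two-to-one, and it sends $Y_k$ into a cube of side $C'/\beta$. Its Jacobian on $Y_k$ is bounded below by a dimensional constant, because $y$ and the $p_i$, $i\neq k$, form an almost regular unit simplex. Thus $|Y|\le C_d\beta^{-d}$. Hölder's inequality gives
$$
\int\rho^m\ge16^{-m}|Y|^{1-m}\ge c_{d,m}\,\beta^{d(m-1)} .
$$

Now let $d=1$ and $1<m<2$. Define $p>1$ by $1/p=2-2/m$. The bound $g_\gamma\ge g_0$ gives $\int G_+^p\le\int G_+\le C/\beta$. By Young's inequality,
$$
\delta\le\mathcal D\le\|G_+\|_p\|\rho\|_m^2\le C\mathcal A^{2/m}.
$$
So $a(\delta)=c\,\delta^{m/2}$ works. ∎

### Proof of (a)

Put $\delta_1=1/(2md(d+1))$. By (14), there is $t_0=t_0(d,m)>0$ with $J(t_0)\ge d/(d+1)-\delta_1$. Every ground state at $t_0$ then has
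$$
\mathcal D\ge1-\frac1d+\delta_1,\qquad2t_0\mathcal A\le\delta_1 .
$$
For large $\beta$, Lemma 4 gives $\mathcal A\ge a(\delta_1)$ at $t_0$.

Choose $\delta=\delta(d,m)>0$ so that
$$
\delta<t_0\,a(\delta_1),\qquad\delta<t_0\,a(\delta),\qquad m\delta\le\frac1{4(d+1)} ,
$$
and put $t_1=t_0e^{1/\delta}$. By (15), for large $\beta$ we have $J\ge1-1/d-\delta$ on $[t_0,t_1]$.

*No ground state with $t\in[t_0,t_1]$ has $t\mathcal A=\delta$.* Such a state would have $\mathcal D=J+2\delta\ge1-1/d+\delta$. Lemma 4 would then give $t\mathcal A\ge t_0a(\delta)>\delta$.

Let $I_+$ be the set of $t\in[t_0,t_1]$ that admit a ground state with $t\mathcal A\ge\delta$. Define $I_-$ in the same way with $t\mathcal A\le\delta$. These sets cover $[t_0,t_1]$.

Both sets are closed. To see this, let $t_k\to t$ and choose centered ground states $\rho_k$. A subsequence converges narrowly to some $\rho$. The functionals $-\mathcal D$ and $\mathcal A$ are lower semicontinuous, and $J$ is continuous. Hence $\rho$ is a ground state at $t$, and $\mathcal A(\rho_k)\to\mathcal A(\rho)$.

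Both sets are nonempty. We have $t_0\in I_+$. Wherever $J$ is differentiable, $J'=-2\mathcal A$ for every ground state. If $I_-$ were empty, we would get
$$
J(t_0)-J(t_1)\ge2\delta\log(t_1/t_0)=2 .
$$
This is impossible, since $J(t_0)-J(t_1)\le\frac1{d(d+1)}+\delta<2$.

By connectedness, some $t$ lies in $I_+\cap I_-$. At this $t$, one ground state has $t\mathcal A>\delta$ and another has $t\mathcal A<\delta$. This proves (a) with $C=t_1$. ∎

### Proof of (b)

If (b) fails, there are sequences $\beta\to\infty$, $t\to0$ and $\gamma\to\gamma_\infty\in[0,\Gamma-1]$ with noncongruent ground states $\rho,\tilde\rho$. By (14), $\mathcal D\to d/(d+1)$ and $t\mathcal A\to0$. So (13) gives
$$
G*\rho\ge\frac d{d+1}-o(1)\qquad\text{on }\operatorname{supp}\rho. \tag{16}
$$
We first localize $\rho$. The same argument applies to $\tilde\rho$.

**Step 1: an almost exact simplex in the support.** Fix $0<\delta<1-\eta<1$. The space $\mathbb R^d$ contains no $d+2$ points with all mutual distances close to $1$. So (T) gives $\pi(\delta)\le d/(d+1)$ for large $\beta$. Also
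$$
\mathcal D\le\delta+(1-\eta)\,\pi(\delta)+\eta\,\pi(1-\eta).
$$
Letting $\beta\to\infty$ and then $\delta\to0$ gives
$$
\liminf\pi(1-\eta)\ge\frac d{d+1}>1-\frac1d .
$$
By (T) and a diagonal argument, there are $p_0,\dots,p_d\in\operatorname{supp}\rho$ with $G(p_i-p_j)\to1$ for $i\ne j$. Their mutual distances are $1+o(1/\beta)$.

A nondegenerate simplex depends smoothly on its edge lengths up to rigid motions, through the square root of its Gram matrix. After a rigid motion, we may therefore assume $p_i=x_i+o(1/\beta)$.

**Step 2: a geometric observation.** *Suppose $p_i'=x_i+o(1/\beta)$ and $\sum_iG(y-p_i')\ge d-o(1)$. Then the sum tends to $d$, and $y$ lies within $o(1/\beta)$ of a vertex.*

Each term is at least $-o(1)$. Along a subsequence, therefore, $y\to y_\infty$ with $|y_\infty-x_j|\le1$ for all $j$. For some $i$ this distance is not $1$. The $i$-th term then tends to $0$, so the other $d$ terms tend to $1$. Hence $|y-x_j|=1+o(1/\beta)$ for $j\ne i$.

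The unit spheres about these $x_j$ meet transversally in exactly two points: $x_i$ and its mirror image in the opposite face. The mirror image is at distance $\sqrt{2(d+1)/d}>1$ from $x_i$, so it is not $y_\infty$. Thus $y=x_i+o(1/\beta)$.

**Step 3: localization of the whole support.** Let $\Sigma(y)=\sum_iG(y-p_i)$. By Step 2, $\Sigma\le d+o(1)$ everywhere. Step 2 also shows that, for each $\eta>0$, eventually $\Sigma\le d-c_\eta$ outside the balls of radius $\eta/\beta$ about the vertices, with $c_\eta>0$.

By (16), $\int\Sigma\,d\rho\ge d-o(1)$. Hence there are closed balls $B^i$ about $x_i$, of radius $o(1/\beta)$, with $\sum_i\rho(B^i)\to1$. Since $G*\rho(p_i)\le1-\rho(B^i)+o(1)$, inequality (16) forces $\rho(B^i)\to1/(d+1)$.

For any $y\in\operatorname{supp}\rho$, choose $p_i'\in B^i$ maximizing $G(y-\cdot)$. By (16) and $G\le1$,
$$
\sum_i\rho(B^i)\,G(y-p_i')\ge\frac d{d+1}-o(1).
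$$
In particular all terms are bounded, so $\sum_iG(y-p_i')\ge d-o(1)$. By Step 2, the entire support lies within $o(1/\beta)$ of the vertices.

**Step 4: comparison.** Let $\rho_i$ be the image of the $i$-th cluster under $x\mapsto\beta(x-x_i)$. These measures have supports shrinking to $\{0\}$ and masses tending to $1/(d+1)$. Put
$$
K^n_{ij}(y)=-G(e_{ij}+y/\beta).
$$

For $i\ne j$, we have $\beta\log|e_{ij}+y/\beta|\to e_{ij}\cdot y$ in $C^2(\bar B_2)$. The function $g_\gamma(s)$ is smooth in $(\gamma,s)$, including at $\gamma=0$. Hence $K^n_{ij}\to g_{\gamma_\infty}(e_{ij}\cdot y)$ in $C^2(\bar B_2)$.

For $i=j$, direct differentiation gives, for $0<s<1$,
$$
c_W^{-1}\big(|w'(s)|/s+|w''(s)|\big)\le\alpha\beta\,s^{\beta-2}(1+\beta|\log s|).
$$
Since $\alpha\le\Gamma\beta$ and $s\le2/\beta$, we get $K^n_{ii}\to0$ in $C^2(\bar B_2)$.

We have $g_\gamma(0)=-1$, $g_\gamma'(0)=0$ and $g_\gamma''(0)=1+\gamma$. So
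$$
H_i=\frac{1+\gamma_\infty}{d+1}\sum_je_{ij}\otimes e_{ij}>0,
$$
and the limiting data are nondegenerate by Lemma 3.

By (11), $\rho_i$ has density $f_m(u_i/t)$ on $B_1$, where $u_i=\sum_jK^n_{ij}*\rho_j-\ell$ and $\ell$ is common to all $i$. Let $z_i\to0$ be the critical point of $u_i$. Normalize the points $Z_i=x_i+z_i/\beta$ as in Step 2 of Section 3. This does not increase $\sum|Z_i-x_i|^2$, so it preserves the localization, and it achieves $(z_i)_i\perp\mathcal R$.

Both ground states now give cluster systems with the same law, no atoms, $\psi_i=0$ and total mass one. Thus $E=0$ in Proposition 2, and they coincide for large $n$. This contradiction proves (b). ∎
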